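\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\re}{Re}

\title{Join-the-Shortest-Queue with General Job Sizes\\ in the Non-Degenerate Slowdown Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Join-the-Shortest-Queue with many servers and a fixed amount of spare capacity, the Non-Degenerate Slowdown regime. Gupta and Walton found the diffusion limit for exponential job sizes. They asked for an extension to general sizes, and conjectured that with processor sharing the limit is insensitive to the size distribution.

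We extend their theorem to first-come-first-served servers and any job size distribution with a bounded continuous hazard rate and slightly more than two moments. The drift is explicit and depends on the whole distribution. We then disprove insensitivity of the stationary distribution. For a certain phase-type job size, and any spare capacity, the stationary number of jobs per server under processor sharing does not converge to the exponential-case limit, even along a subsequence. The cause is an oscillation that sets in just above three jobs per server.
\end{abstract}

\noindent\textbf{Key words:} Non-Degenerate Slowdown, Join-the-Shortest-Queue, processor sharing, insensitivity.

\section{Introduction}

Join-the-Shortest-Queue (JSQ) sends each arriving job to a server with the fewest jobs. In the Non-Degenerate Slowdown (NDS) regime the number of servers grows while the spare capacity stays fixed, so that a typical delay is comparable to a job size. Gupta and Walton \cite{GW} showed that, for exponential job sizes, the number of jobs per server then converges to a one-dimensional diffusion. You \cite{You} recently proved that the stationary distributions converge too.

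Both papers assume exponential sizes. For other distributions the service discipline matters, and the queue lengths are no longer Markov. Gupta and Walton list general job sizes as an open problem. On the basis of simulations and a reversibility argument, they also conjecture that JSQ with processor sharing is insensitive in NDS \cite[Section 5.3]{GW}. We address both questions.

\begin{enumerate}
\item \emph{The diffusion limit extends to general job sizes.} For first-come-first-served servers we identify the limit and its stationary density (Theorem~\ref{thm:fcfs}). The lost capacity is given by the Laplace transform of the job size. The exponential case is the main theorem of \cite{GW}.
\item \emph{JSQ with processor sharing is not insensitive.} We construct a phase-type distribution for which no limit of the stationary number of jobs per server has a continuous positive density at $3$ (Theorem~\ref{thm:ps}). This rules out the conjectured limit.
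\end{enumerate}

The second result concerns the stationary distribution. We do not decide whether its mean, and so the mean response time, is insensitive.

\subsection{Outline}
Section~\ref{sec:model} defines the model and Section~\ref{sec:lit} reviews related work. Sections~\ref{sec:fcfs} and~\ref{sec:ps} state the two theorems, each with a heuristic explanation. Section~\ref{sec:conc} lists what remains open. The proofs are in Appendices~\ref{app:A} and~\ref{app:B}.

\section{Parallel Server Model}\label{sec:model}

There are $k$ servers of unit speed. Jobs arrive as a Poisson process of rate $\lambda$, and their sizes are independent copies of a variable $S$ with distribution $G$. We write $\bar G=1-G$, and $\tilde G$ for the Laplace transform. The equilibrium distribution $G_e$ has density $\bar G/\E S$ and mean $m_e=\E S^2/(2\E S)$. Let $N^{(k)}$ be the number of jobs and $I^{(k)}$ the number of idle servers.

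\subsection{Policies}
Each job joins a shortest queue, with ties broken uniformly at random, and stays there. Under \textbf{first-come-first-served (FCFS)} a server works on its oldest job. Under \textbf{processor sharing (PS)} a server with $q$ jobs serves each at rate $1/q$.

\subsection{Non-Degenerate Slowdown Regime}
We fix $\alpha>0$, take $\lambda\,\E S=k-\alpha$, and put $\hat N^{(k)}(t)=N^{(k)}(kt)/k$. For exponential sizes of mean one, the two disciplines give the same queue length process. It converges \cite{GW} to the solution of
\begin{equation}\label{eq:GW}
d\hat N=\Big[\frac{(2-\hat N)_+}{\hat N-1}-\alpha\Big]dt+\sqrt2\,dB .
\end{equation}
The stationary law $\pi_{JSQ}$ of \eqref{eq:GW} has density proportional to $(n-1)e^{-(\alpha+1)(n-2)}$ on $(1,2]$ and to $e^{-\alpha(n-2)}$ on $[2,\infty)$. It is the limit of the stationary laws of $N^{(k)}/k$ \cite{You}. Insensitivity would mean that this remains so under PS for every $G$.

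\section{Literature Review}\label{sec:lit}

\subsubsection*{Non-Degenerate Slowdown.}
The regime is due to Atar \cite{Atar}. The closest work to ours is \cite{GW}, from which we take the view of the idle servers as a fast single-server queue. You \cite{You} proves stationary limits and limit interchange for JSQ and several related rules. Zhao, Banerjee and Mukherjee \cite{ZBM} treat loads between the Halfin--Whitt and NDS regimes. The job sizes in \cite{GW,You,ZBM} are exponential.

\subsubsection*{General Job Sizes.}
Bramson \cite{Br11} proved that subcritical JSQ systems are positive recurrent under any non-idling discipline. This gives the stationary distributions used below. Many-server results for non-exponential sizes, such as \cite{FS,LGY}, concern lighter loads at which waiting vanishes.

Near-insensitivity of JSQ with PS was observed in \cite{Bon,GHSW}. Mean-field models of randomized routing have insensitive fixed points \cite{BLP,VMM}, but global stability of these points is known only in special cases. Our counterexample comes from a fixed point that is unstable. Persistent mean-field oscillations were found earlier, in a different network, by Rybko, Shlosman and Vladimirov \cite{RSV}.

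\subsubsection*{Methods for Asymptotic Analysis.}
We control long time intervals through fluid limits on shifted windows, following Bramson \cite{Br98}. The use of noise to leave an unstable equilibrium is in the spirit of Pemantle \cite{Pem}. We also use the Lau--Rao theorem \cite{LR} in the following form. Let $F$ be a finite measure on $[0,\infty)$ with a density. If $f\ge0$ is locally integrable and $f(t)=\int f(t-a)F(da)$ for almost all $t\le0$, then almost everywhere $f(t)=Ce^{\vartheta t}$, where $C=0$ or $\int e^{-\vartheta a}F(da)=1$.

\section{Join-the-Shortest-Queue with FCFS Servers}\label{sec:fcfs}

Take $\E S=1$. For $1<n<2$ define $\vartheta(n)>0$ and $\varrho(n)\in(0,1)$ by
\begin{equation}\label{eq:rho}
\int_0^\infty e^{-\vartheta(n)a}\,\bar G(a)\,da=2-n,\qquad \varrho(n)=\tilde G(\vartheta(n)).
\end{equation}
For $n\ge2$ put $\varrho(n)=0$. At time zero we assume that the queue lengths differ by at most one, and that $\hat N^{(k)}(0)\Rightarrow\hat N(0)$ with $\hat N(0)>1$ almost surely. The ages (elapsed service times) of the jobs in service are independent with law $G_e$, and independent of the queue lengths.

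\begin{theorem}[General job sizes in NDS]\label{thm:fcfs}
Suppose that $G$ has a bounded continuous hazard rate $h$ and that $\E[S^2\log^+S]<\infty$. Under JSQ with FCFS servers, $\hat N^{(k)}\Rightarrow\hat N$ uniformly on compact time intervals, where $\hat N$ is the pathwise unique solution in $(1,\infty)$ of
\begin{equation}\label{eq:sde}
d\hat N=\Big[\frac{\varrho(\hat N)}{1-\varrho(\hat N)}-\alpha\Big]dt+\sqrt{\E S^2}\;dB .
\end{equation}
This diffusion has a stationary density proportional to
\begin{equation}\label{eq:dens}
\exp\Big\{\frac{2}{\E S^2}\int_2^n\Big[\frac{\varrho(x)}{1-\varrho(x)}-\alpha\Big]dx\Big\},\qquad n>1 .
\end{equation}
\end{theorem}

Every phase-type distribution satisfies the hypotheses. For exponential sizes $\varrho(n)=(2-n)_+$, the assumption on ages is immaterial, and \eqref{eq:sde} is \eqref{eq:GW}. In general $\vartheta=(1-\varrho)/(2-n)$, so the drift determines $G$.

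\subsection{Heuristic Derivation of Theorem~\ref{thm:fcfs}}
Suppose there are $n\in(1,2)$ jobs per server. Servers are rarely idle, so each runs a stationary renewal process. A job begins service alone, and a second job joins it at some rate $\vartheta$. The fraction of queues of length one is then the integral in \eqref{eq:rho}, and it must equal $2-n$. A job is still alone when it leaves with probability $\tilde G(\vartheta)$. So idle servers appear at rate $k\varrho(n)$ and are filled at rate $k$. Their mean number, $\varrho/(1-\varrho)$, is the lost capacity in \eqref{eq:sde}.

\section{Join-the-Shortest-Queue with Processor Sharing Servers}\label{sec:ps}

\begin{theorem}[Failure of insensitivity]\label{thm:ps}
There is a phase-type distribution $G$ of mean one with the following property. Let $\alpha>0$, and let $N^{(k)}$ be the stationary number of jobs under JSQ with PS servers. Then no subsequence of $N^{(k)}/k$ converges in distribution to a law whose density is continuous and positive at $3$. In particular, no subsequence converges to $\pi_{JSQ}$.
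\end{theorem}

The argument in \cite{GW} is that each server moves between two adjacent queue lengths, and that a PS queue of this kind has an insensitive equilibrium \cite{Kelly}. This equilibrium exists, but the system need not stay near it.

\subsection{Heuristic Derivation of Theorem~\ref{thm:ps}}
Rescale time so that most jobs are \emph{small}, with size very close to $1$. A fraction $\theta\eps$ are \emph{large}, and they carry all but about $\eps$ of the load. Suppose there are slightly more than three jobs per server.

About $3\eps k$ servers hold two large jobs and one small one. When the small job leaves, the vacancy is filled at once, usually by another small job. Such a server acts as a clock of period $3$. Arrivals that find no vacancy become fourth jobs.

If a fourth job lands at time $t$ on a clock whose small job has remaining size $R$, the next vacancy moves from $t+3R$ to $t+R+3$. So a shortage of vacancies at one point of the cycle creates a surplus over the next unit of time. Meanwhile large arrivals stop clocks at rate $\theta\eps/3$. A perturbation of frequency $\omega\in\frac{2\pi}3\mathbb Z$ therefore grows at rate
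\[
-\eps\Big(\frac{\sin\omega}{\omega}+\frac\theta3\Big).
\]
This is positive when $\omega=4\pi/3$ and $\theta<9\sqrt3/(8\pi)$.

When the workload corresponds to $3+p$ jobs per server, the number of jobs per server then oscillates with amplitude of order $p$ if $p$ is small and positive. It does not oscillate if $p$ is small and negative. This asymmetry produces a jump in the density at $3$.

\section{Conclusion}\label{sec:conc}

The NDS diffusion limit of JSQ extends to general job sizes under FCFS, while under PS the conjectured insensitive limit is false. Three questions remain. First, Theorem~\ref{thm:ps} does not show that the mean response time is sensitive. It gives no useful lower bound on the discrepancy, so it is consistent with the near-insensitivity seen in simulations. Second, we do not characterize the distributions for which insensitivity does hold. Third, Theorem~\ref{thm:fcfs} is a process limit, and we have not proved that the stationary FCFS systems converge to \eqref{eq:dens}.

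\appendix
\section{Proof of Theorem~\ref{thm:fcfs}}\label{app:A}

\subsection{Additional Notation}
We omit the superscript $(k)$. Let $q_i$ be the length of queue $i$, let $M_1$ count the queues of length one, and let $N_{\ge3}=\sum_i(q_i-2)_+$. Then
\begin{equation}\label{eq:M1}
M_1=2k-N+N_{\ge3}-2I .
\end{equation}
Let $A(t)$ and $J(t)$ count arrivals and service starts in $(0,t]$. Let $S_j$ be the size of the $j$th job to start service. These sizes are i.i.d.\ and independent of $A$. Let $R(t)$ be the total remaining size of the jobs in service. Intensities refer to the filtration of the queue lengths and the ages $a_i$. Thus servers become idle with intensity $D=\sum_{i:q_i=1}h(a_i)$.

Each queue of length one receives arrivals at rate $\lambda\one\{I=0\}/M_1$. Let $\Lambda$ be the time integral of this rate, taken as zero when $M_1=0$. We realise these arrivals by independent unit exponential clocks $\xi_j$. If job $j$ starts service alone, a second job joins it once $\Lambda$ has grown by $\xi_j$, unless it has left by then. The initial jobs have clocks too.

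Fix $T$ and a small $\eta>0$. Let $\tau$ be the first time that $I\ge\sqrt k$ or $N/k\notin(1+\eta,1/\eta)$, or $kT$ if that is earlier. If $\tau>0$, no queue exceeds $K=2+1/\eta$ up to time $\tau$.

\subsection{Outline of the Proof}
Lemma~\ref{lem:reg} gives laws of large numbers that hold on all time windows at once. Proposition~\ref{prop:ssc} deduces that $D/k$ is close to $\varrho(N/k)$. A martingale identity then averages out the idle servers.

\subsection{State Space Collapse}

\begin{lemma}\label{lem:reg}
There are events $\Omega_k$ with $\Pp(\Omega_k)\to1$, and a function $\delta(M)\to0$, such that the following hold on $\Omega_k$, uniformly up to time $kT$.
\begin{enumerate}
\item[(i)] For fixed $s$, $A(t+s)-A(t)=ks+o(k)$ and $J(t+s)-J(t)\le Cks+o(k)$.
\item[(ii)] For fixed $c>0$, the empirical law of $(S_j,\xi_j)$ over any $\lceil ck\rceil$ consecutive indices converges to its mean. The ages, sizes and clocks of the initial jobs obey the law of large numbers, among the queues of each length.
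\item[(iii)] For fixed $M$, the jobs in service that are larger than $M$ have total size at most $k(\delta(M)+o(1))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Service starts have intensity at most $(1+\sup h)k$. So (i) and (ii) follow from exponential bounds and a union bound. In (iii), the initial jobs are covered by the law of large numbers, since their sizes have mean $\E S^2$.

Fix $c>0$. As $k^2\Pp(S>ck)\to0$, we may assume that no other job exceeds $ck$. By (i), a job in service with size in $(2^{l-1},2^l]$ is among the last $Ck2^l$ to have started. Split the indices into $n_l\le2+kT2^{-l}$ blocks of that length, and let $Y_l$ be the largest number of such jobs in a block. Each count is binomial with mean $y_l=Ck2^l\,\Pp(2^{l-1}<S\le2^l)$, so the exponential moment bound gives $\E(Y_l-2y_l)_+\le\log(1+n_l)$. The total size in question is at most $\sum2^{l+1}Y_l$, summed over $M<2^l\le2ck$. Now
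\[
\sum2^ly_l\le Ck\,\E[S^2;S>M/2],\qquad \sum2^l\log(1+n_l)\le Ck\,c\log(3+T/c).
\]
Letting $c\to0$ proves (iii).
\end{proof}

\begin{proposition}\label{prop:ssc}
There is $c>0$ such that, on $\Omega_k\cap\{\tau>0\}$ and uniformly in $t\le\tau$,
\[
R(t)=km_e+o(k),\qquad D(t)\le(1-c)k\ \text{ for large }k .
\]
Moreover $D(t)/k-\varrho(N(t)/k)\to0$ uniformly in $\log k\le t\le\tau$.
\end{proposition}
\begin{proof}
Take any sample points in these events and any times $t_k\le\tau$. Pass to a subsequence on which $t_k\to t_*\le\infty$ and $N(t_k)/k\to n$, and move $t_k$ to the origin. By (i) we may assume that the increments of $J/k$ converge to those of a Lipschitz function, with derivative $j$. If $t_*<\infty$, put $j=1$ before $-t_*$ to represent the initial jobs.

All but $o(k)$ servers are busy, and (iii) lets us ignore very old jobs. So (ii) gives $\int\bar G(a)j(t-a)\,da=1$ for $t\le0$. Differentiating, $j(t)=\int j(t-a)G(da)$, and the Lau--Rao theorem gives $j=1$. By (ii) and (iii), $R/k\to m_e$. Departures now balance arrivals, so $N/k\to n$ uniformly on bounded windows.

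We claim that $N_{\ge3}/k\to(n-2)_+$ on bounded windows. The lower bound is clear. At time zero, and whenever $N_{\ge3}$ increases, it equals $(N-2k)_+$. This gives the upper bound if such a time occurred within the last $2KM$ time units. Otherwise, each server that now has three or more jobs was busy throughout that period and served at most $K$ jobs. It spent at least half of the period on jobs larger than $M$. By (iii) there are at most $2k(\delta(M)+o(1))$ such servers. Letting $M\to\infty$ proves the claim.

By \eqref{eq:M1}, $M_1/k\to(2-n)_+$. If $n\ge2$ then $D/k\to0$, as required. Suppose $n<2$. Then $N_{\ge3}$ is $o(k)$ and does not increase, so on bounded windows all but $o(k)$ jobs start service alone. Also $\Lambda$ is uniformly Lipschitz on such windows, so we may assume that its increments converge. If $t_*<\infty$, give the limit a jump of size $-\log(2-n)$ at $-t_*$ and keep it constant before. With $\phi_t(a)=e^{\Lambda(t-a)-\Lambda(t)}$, part (ii) gives
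\begin{equation}\label{eq:phi}
\int\bar G(a)\phi_t(a)\,da=2-n\quad(t\le0),\qquad \frac{D(t_k)}k\to\int\phi_0\,dG .
\end{equation}
Choose $a_0$ with $G_e(a_0)=1-\eta/2$. Since $\phi_0$ is nonincreasing and $\int(1-\phi_0)\,dG_e\ge\eta$, we have $\phi_0\le1-\eta/2$ beyond $a_0$. Hence $\lim D(t_k)/k\le1-\eta\bar G(a_0)/2$.

If $t_*=\infty$, the first identity in \eqref{eq:phi} is the Lau--Rao equation for $e^\Lambda$ with $F=G_e/(2-n)$. So $\Lambda$ has constant slope $\vartheta(n)$, and $D(t_k)/k\to\varrho(n)$.
\end{proof}

\subsection{Properties of the Stochastic Differential Equation}

\begin{lemma}\label{lem:sde}
Equation \eqref{eq:sde} has a pathwise unique solution, which stays in $(1,\infty)$ and has the stationary density \eqref{eq:dens}.
\end{lemma}
\begin{proof}
On $(1,2)$ we have $-\varrho'(n)=\int ae^{-\vartheta a}h\bar G\,da\big/\int ae^{-\vartheta a}\bar G\,da\le\sup h$, and $\varrho(2-)=0$. So the drift is locally Lipschitz on $(1,\infty)$ and bounded at infinity. The moment assumption gives $\int_0^1(m_e+\tilde G_e'(x))\,dx/x<\infty$. Since $1-\varrho=\vartheta\tilde G_e(\vartheta)$, changing variables shows that, as $n\downarrow1$,
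\[
\int_n^2\frac{\varrho}{1-\varrho}=\int_{\vartheta(n)}^1\frac{-\tilde G_e'(x)}{x\tilde G_e(x)}\,dx+O(1)=m_e\log\frac1{n-1}+O(1).
\]
The scale density is thus of order $1/(n-1)$, so $1$ is never reached. Its reciprocal is \eqref{eq:dens}, which is integrable and hence stationary.
\end{proof}

\subsection{Proof of the Theorem}
While $D\le(1-c)k$, the process $I$ is dominated by a birth--death process with rates $(1-c)k$ and $\lambda$. That process reaches $\sqrt k$ by time $kT$ with probability $O(k^2(1-c/2)^{\sqrt k})$. So with probability tending to one, $\tau$ is not caused by $I$.

The drift of $I^2+I$ is $2D-2(\lambda-D)I$. Up to time $\tau$, its martingale part has expected quadratic variation $O(k^3)$. Put $L^{(k)}(t)=k^{-1}\int_0^{kt}I\,ds$ and divide by $2k^2$. Uniformly in $t\le\tau/k$, and in probability,
\begin{equation}\label{eq:avg}
\int_0^t\frac{\lambda-D(ks)}k\,dL^{(k)}(s)-\int_0^t\frac{D(ks)}k\,ds\to0 .
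\end{equation}
As $\lambda-D\ge ck/2$, the stopped processes $L^{(k)}$ are tight with Lipschitz limits. By Proposition~\ref{prop:ssc} we may replace $D(ks)/k$ by $\varrho(\hat N^{(k)}(s))$ in \eqref{eq:avg}. The first $\log k$ time units contribute only $O(k^{-1/2}\log k)$.

The total busy time is $kt-\int_0^tI=R(0)-R(t)+\sum_{j\le J(t)}S_j$. Counting the waiting jobs gives $N(t)-N(0)=A(t)-J(t)-I(t)+I(0)$. Combining these, for $t\le\tau/k$,
\[
\hat N^{(k)}(t)=\hat N^{(k)}(0)+\frac{A(kt)-k^2t}k+\frac1k\sum_{j\le J(kt)}(S_j-1)+L^{(k)}(t)+o_{\Pp}(1).
\]
Here $J(kt)=A(kt)+O(k)$. By Donsker's theorem, the second and third terms together converge to $\sqrt{\E S^2}\,B(t)-\alpha t$. By \eqref{eq:avg}, every limit of $L^{(k)}$ satisfies $(1-\varrho(\hat N))\,dL=\varrho(\hat N)\,dt$. So every limit point solves \eqref{eq:sde} until it leaves $(1+\eta,1/\eta)$. Lemma~\ref{lem:sde} gives uniqueness and allows $\eta\to0$. \qed

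\section{Proof of Theorem~\ref{thm:ps}}\label{app:B}

\subsection{Additional Notation}
The time unit does not affect stationary queue lengths, so we take $\E S=1/\eps$ and $\lambda=\eps(k-\alpha)$. Let $\theta\in[\frac12,1]$ and $\beta=\theta\eps$. With probability $\beta$ a job is \emph{large}, and is exponential with rate $\mu$. Otherwise it is \emph{small} and has law $H$. This is the sum of $\lceil\eps^{-2}\rceil$ identical exponential phases of total mean $1-\eps^{2/3}$, followed by one exponential phase of mean $\eps^{2/3}$.

The rate $\mu$ is fixed by $1-\beta+\beta/\mu=1/\eps$. Thus $\mu\asymp\eps^2$ and $1-\eps\le\mu m_e\le1$. The law $H$ has mean $1$ and variance $o(\eps)$. From any phase, the remaining size of a small job has tail at most $Ce^{-s}$ and density at most $C\eps^{-2/3}e^{-s}$. Constants here and in Propositions~\ref{prop:glob} and~\ref{prop:spec} are absolute. Elsewhere they may depend on $\eps$.

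The state $c$ of a server is the multiset of its jobs' phases. Its \emph{level} $|c|$ is the number of jobs, and $W(c)$ is its mean remaining work. Measures on states are row vectors. Let $\cD$ be the matrix of departure rates, and $\cS+\cD$ the generator of a server with no arrivals. Let $\cU$ be the stochastic matrix that adds a fresh job. Let $\pi_j$ be the law of $j$ independent phases, each from the equilibrium phase distribution. Then
\begin{equation}\label{eq:bal}
\pi_j\cS=-\eps\,\pi_{j-1}\cU,\qquad \pi_j\cD=\eps\,\pi_{j-1}.
\end{equation}
Let $x$ be the empirical distribution of the server states, $x_j$ its restriction to level $j$, and $|x_j|$ the mass of that level. Put
\[
n=\sum_j j|x_j|,\qquad \nu=\sum_j(3-j)_+|x_j|,\qquad y=xW/m_e,\qquad p=y-3 .
\]
Thus $n=N^{(k)}/k$. If no level above $4$ is occupied, then $n-3=|x_4|-\nu$.

A \emph{fluid solution} is a Lipschitz path of probability vectors, on finitely many levels, with
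\[
\dot x=x(\cS+\cD)+r(\cU-\mathrm{Id})\quad\text{almost everywhere.}
\]
The arrival flow $r(t)\ge0$ has total mass $\eps$. It vanishes above the lowest level occupied by $x(t)$, and on that level it is proportional to $x(t)$. We write $a$ for the total flow at level $3$, so $a\nu=0$. If $x_0=0$, then $y$ is constant.

In the $k$th system, the coordinates of $x$ and the scaled arrival counts make jumps of size $1/k$ at rate $O(k)$. By an exponential martingale bound, with probability tending to one their martingale parts move by $o(1)$ on every unit interval in $[0,k]$. Call such paths \emph{regular}. By the Arzel\`a--Ascoli theorem, any sequence of time-shifted regular paths with bounded queues has a subsequence converging locally uniformly to a fluid solution.

\subsection{Outline of the Proof}
Proposition~\ref{prop:stat} shows that any limiting density of $y$ can only jump upwards. Proposition~\ref{prop:glob} shows that $n$ is near $3$ only when $y$ is, which reduces the problem to a linear system with one constraint. Proposition~\ref{prop:spec} finds an instability in that system. Lemma~\ref{lem:trap} and Proposition~\ref{prop:esc} show that the stationary system avoids the unstable equilibrium. Jensen's inequality then gives the jump. We choose $\eps$ first, then a constant $\eta$, then $\theta$, and finally the range of $p$.

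\subsection{Stationary Limits}

\begin{proposition}\label{prop:stat}
In the stationary system,
\begin{equation}\label{eq:slow}
\E\sup_{t\le Tk}|y(t)-y(0)|\le C(\alpha T+\sqrt T).
\end{equation}
Suppose that $N^{(k)}/k$ is tight along a subsequence. Then so is the longest queue. Along a further subsequence, $x(\cdot)$ converges in law to a stationary process whose paths are fluid solutions on $\R$ with $x_0=0$. In this limit $y$ has a density $f$, and $e^{\alpha y}f(y)$ is nondecreasing.
\end{proposition}
\begin{proof}
Work balance gives $\E I=\alpha$. The process $y$ has drift $(I-\alpha)/(km_e)$, and jumps $O(1/k)$ at rate $O(k)$. This proves \eqref{eq:slow}.

The ratio $y/n$ is bounded above and below. So $\sup_{|t|\le Tk}n(t)$ is tight for each $T$. For large $K$, with high probability the total work at time $-2Kk$ is less than $Kk$. Then each server empties or receives an arrival before time $-Kk$. From then until time $k$, its queue is at most $1+\sup n$. This gives tightness of the longest queue, and hence the fluid limit. Since $\E I=\alpha$, we have $x_0=0$.

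Let $y'$ be the true remaining work divided by $km_e$. Its conditional variance given $x$ is $O(n/k)$, so $y'-y\to0$ in probability. The work has compound Poisson input and drains at rate $k-I$. Let $\psi\ge0$ be smooth with compact support. Stationarity, applied to an antiderivative of $\psi$, and Taylor's formula give
\[
\E\big[\psi'(y')+(I-\alpha)\psi(y')\big]\to0 .
\]
Hence $\E[\psi'(y)-\alpha\psi(y)]\le0$ in the limit. So $e^{\alpha y}$ times the law of $y$ has a nonnegative distributional derivative.
\end{proof}

\subsection{A Global Bound on Fluid Solutions}
For a fluid solution on $\R$, put $\nu^*=\sup_t\nu(t)$ and $a^*=\sup_t\int_{t-1}^ta$.

\begin{proposition}\label{prop:glob}
For small $\eps$, every fluid solution on $\R$ with $x_0=0$ satisfies $n-3\ge p/2$ if $p>0$, and $n-3\le p/2$ if $p\le0$. If $|p|\le8\eps$, then no level above $4$ is occupied and $\nu^*+a^*\le C|p|$. If also $p\le0$, then $a=0$ and $x_4=0$.
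\end{proposition}
\begin{proof}
\emph{Step 1: crude bounds.} We have $0\le n-\mu m_ey\le n_S$, where $n_S$ is the mass of small jobs. This settles the case $y>7/2$, so let $y\le7/2$.

Let $j$ be the highest level ever occupied. Its mass decays unless it is fed. So at some time arrivals go to level $j-1$, and then $n\ge j-1$. Every job is served at rate at least $1/j$, so $n_S\le j\eps$. Hence $j-1\le y+j\eps$, which gives $j\le4$ and $|n-y|\le4\eps$. This settles the case $|p|>8\eps$.

Now let $|p|\le8\eps$. The mass $|x_4|$ grows only when $\nu=0$, and then it equals $n-3$. So $|x_4|$ and $\nu$ are at most $C\eps$.

\emph{Step 2: servers with few large jobs.} Let $\cB$ be the set of states with at most one large job, and $m$ its mass. Let $Z$ be the mass of $\cB$ on levels at most $2$. The routing rule gives $r(\cB)\ge\eps Z/\nu\ge cZ$.

Let $l(c)$ be the number of large jobs in state $c$, and $W_S(c)\le4$ its mean small work. Put
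\[
\Phi=\sum_{c\in\cB}x_c\big(2-l(c)+\tfrac\beta2W_S(c)\big),\qquad\text{so that}\quad m\le\Phi\le3m .
\]
An arrival in $\cB$ lowers the bracket by at least $\beta/2$ on average. A server in $\cB$ with two or more jobs gives at least half its effort to small jobs. Large departures affect $\Phi$ only at servers with at most two large jobs, whose mass is at most $\nu+n_S\le C\eps$. Therefore
\[
\dot\Phi\le-\tfrac\beta2r(\cB)-\tfrac\beta4(m-Z)+C\mu\eps\le-c\beta\Phi+C\mu\eps ,
\]
and so $m\le C\eps^2$. The small work held in $\cB$ lies in $[0,4m]$ and has derivative at least $(1-5\beta)r(\cB)-m$. Hence $\int_{t-1}^tr(\cB)\le C\eps^2$, and
\begin{equation}\label{eq:Z}
\int_{t-1}^tZ\le C\eps\nu^* .
\end{equation}

\emph{Step 3: a representation of $n$.} Let $R_i$ be the remaining size of a small job in phase $i$. Put $\phi_s(i)=\Pp(R_i>s/3)-\mu\E(R_i-s/3)_+$. The sum of $\phi_0$ over the small jobs, weighted by their mass, is $n-\mu m_ey$. Differentiate the sum of $\phi_{t-s}$ at time $s$, and integrate over $s<t$. Small jobs arrive at the constant rate $\eps(1-\beta)$, and contribute $3(1-\mu m_e)$ in this way. With $p'=\mu m_ep$ we obtain
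\[
n(t)-3=p'+\int_0^\infty\sum_{\text{small jobs at time }t-s}\Big(\frac3q-1\Big)\partial_s\phi_s\,ds ,
\]
where $q$ is the level of the job's server. Since $|\partial_s\phi_s|\le C\eps^{-2/3}e^{-s/3}$, bound \eqref{eq:Z} shows that the levels $q\le2$ contribute $O(\eps^{1/3}\nu^*)$. Let $\Gamma(t)$ be the contribution of level $4$.

An arrival in a level-$3$ state $c$ starts a visit to level $4$, which ends at the first departure. By linearity,
\[
|x_4(t)|=\int_0^\infty\sum_cr_c(t-s)P_c(s)\,ds,\qquad \Gamma(t)=\int_0^\infty\sum_cr_c(t-s)D_c(s)\,ds .
\]
Here $P_c(s)$ is the probability that the visit lasts longer than $s$. By Dynkin's formula, $D_c(s)$ is the expected change in $\sum\phi_{s-s'}$ from $s'=0$ until the visit ends or $s'=s$.

If $c$ contains a small job, then $P_c$ and $|D_c|$ are at most $Ce^{-s/4}$. Such states receive at most a fraction $C\eps$ of the flow $a$. Let $a'\ge a/2$ be the flow to the remaining state, which has three large jobs. For that state, up to errors $O(\mu e^{-s/5})$,
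\[
P_c(s)=(1-\beta)\bar H(s/4)+\beta e^{-\mu s},\qquad D_c(s)=(1-\beta)\big(\bar H(s/4)-\bar H(s/3)\big)\ge0 .
\]
Put $\cE=\eps a^*+\eps^{1/3}\nu^*$. We conclude that $n-3\ge p'-C\cE$, and that
\begin{equation}\label{eq:Y}
\nu(t)=Y(t)-p'+O(\cE),\qquad Y(t)=\int_0^\infty\big[(1-\beta)\bar H(s/3)+\beta e^{-\mu s}\big]a'(t-s)\,ds .
\end{equation}

\emph{Step 4: closing the estimate.} The kernel in \eqref{eq:Y} is nonincreasing, so $Y$ does not increase while $\nu>0$. When $\nu=0$ we have $Y\le p'+C\cE$. Hence $Y\le(p'+C\cE)_+$ at all times. The kernel exceeds $\frac12$ on $[0,1]$, so $a^*\le C\sup Y$. Also $\nu^*\le|p|+C\cE$ by \eqref{eq:Y}. Thus $\cE\le C\eps^{1/3}(|p|+\cE)$, which gives $\cE\le C\eps^{1/3}|p|$.

If $p>0$, the claims follow. If $p\le0$, then $Y=0$. So $a=0$, $x_4=0$, and $n-3=-\nu=p'+O(\cE)\le p/2$.
\end{proof}

\subsection{Linearization}
Fill the servers below level $3$ with fresh jobs, and subtract $\pi_3$:
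\[
w=x_4+x_3+x_2\cU+x_1\cU^2+x_0\cU^3-\pi_3 .
\]
This is a vector on levels $3$ and $4$. Let $\cR$ be the generator equal to $\cS+\cD\cU$ on level $3$ and to $\cS+\cD$ on level $4$. It has one recurrent class and $\pi_3\cR=0$. So on $\{w\one=0\}$ its eigenvalues have negative real part. Let $d$ be the column vector of departure rates on level $3$, set to zero on level $4$. Put
\[
\pi'=\pi_2\cU,\qquad g(w)=\frac{\pi_3+w_3}{1-w_4\one}(\cU-\mathrm{Id}),\qquad g=g(0),\qquad \cA=\cR-d\,g .
\]
The \emph{linear model} is
\begin{equation}\label{eq:lin}
\dot w=(w-\nu\pi')\cR+ag,\qquad \dot\nu=a+(w-\nu\pi')d+\eps\nu,
\end{equation}
with $w\one=0$, $a\ge0$, $\nu\ge0$ and $a\nu=0$.

\begin{lemma}\label{lem:lin}
Consider a fluid solution on levels at most $4$, on a time interval that is unbounded below or starts with $\nu=0$. If $\rho=\sup(|w|+\nu)$ is small, then $x_0=x_1=0$, $a=O(\rho)$, and \eqref{eq:lin} holds up to errors $O(\rho^2)$. On intervals where $\nu=0$ we have $\dot w=F(w):=w\cR-(wd)g(w)$.
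\end{lemma}
\begin{proof}
While $2|x_0|+|x_1|$ is positive, its derivative is at most $C\nu-\eps<0$. So it vanishes. The fluid equations then read
\[
\dot w=w\cR+a\,g(w)+x_2\big[(\cS+\cD\cU)\cU-\cU\cR\big],\qquad \dot\nu=a+(w-x_2\cU)d+x_2\cD\one .
\]
Almost everywhere on $\{\nu=0\}$ we have $a=-wd$, and elsewhere $a=0$. Put $\xi=x_2-\nu\pi_2$. While $\nu>0$, \eqref{eq:bal} gives $\dot x_2=\eps\pi_2-\eps x_2/\nu+O(\rho)$, and $\dot\nu=O(\rho)$. So $\dot\xi=-\eps\xi/\nu+O(\rho)$, whence $\xi=O(\rho^2)$. Substituting $x_2=\nu\pi_2+O(\rho^2)$ and using \eqref{eq:bal} gives \eqref{eq:lin}.
\end{proof}

Hence, if $p\to0$ and $\rho=O(|p|)$, the paths $(w,\nu)/|p|$ are relatively compact and their limits solve the linear model. The constraint $a\nu=0$ survives because $a/|p|$ is bounded and converges weakly. For solutions on $\R$ with $x_0=0$ and small $p$, the condition $\rho=O(|p|)$ always holds. This follows from Proposition~\ref{prop:glob} and $\dot w=w\cR+O(a+\nu)$.

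We have $\cR W=d/\eps-\one$ and $gW=1/\eps$. So the linear model conserves $p=(wW-\nu/\eps)/m_e$. By \eqref{eq:bal}, the constant solutions of the two equations \eqref{eq:lin} are $w=\eps^{-1}a(\pi_4-\pi_3)+\nu(\pi'-\pi_3)$. They satisfy
\begin{equation}\label{eq:const}
w_4\one-\nu=p .
\end{equation}

Let $\HH=\{z:z\one=zW=0\}$, which is invariant under $\cA$. Put $z=w-\nu g(w)$, or $z=w-\nu g$ in the linear model. Let $\zeta$ be the projection of $z$ on $\HH$ along the span of $\pi_3$ and $\pi_4$. If no level above $4$ is occupied, then $z=p(\pi_4-\pi_3)+\zeta$. By \eqref{eq:bal}, $F$ vanishes at $p(\pi_4-\pi_3)$. Its derivative at zero is $\cA$, so $(\pi_4-\pi_3)\cA=0$ and
\begin{equation}\label{eq:F}
F\big(p(\pi_4-\pi_3)+\zeta\big)=\zeta\cA+O\big((|p|+|\zeta|)|\zeta|\big).
\end{equation}
For some $B\in\HH$ and $b_0\in\R$, the linear model becomes
\begin{equation}\label{eq:zeta}
\dot\zeta=\zeta\cA+\nu B,\qquad \dot\nu=a-\eps p+\zeta d+b_0\nu .
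\end{equation}

Substituting multiples of $e^{st}$ in \eqref{eq:lin} gives $T_+(s)a=T_-(s)\nu$, where
\[
T_+(s)=1+g(s-\cR)^{-1}d,\qquad T_-(s)=s-\eps+s\,\pi'(s-\cR)^{-1}d .
\]
Doing the same in \eqref{eq:zeta} gives $T_-/T_+=s-b_0-B(s-\cA)^{-1}d$. On $\{z\one=0\}$ we also have $\det(s-\cA)=\det(s-\cR)\,T_+(s)$.

Suppose that $\gamma$ is a simple non-real eigenvalue of $\cA$, with spectral projection $P$, and that $b=T_-(\gamma)/T_+'(\gamma)\ne0$. Taking residues gives $b=-BPd$. Put $u=-2\zeta Pd/\eps$ and $v=\zeta(\mathrm{Id}-P-\bar P)$. These are coordinates on $\HH$, and the linear model reads
\begin{equation}\label{eq:uv}
\dot u=\gamma u+\frac{2b}\eps\nu,\qquad \dot v=v\cA+O(\nu),\qquad \dot\nu=a-\eps(p+\re u)+O(|v|+\nu).
\end{equation}

\subsection{The Unstable Eigenvalue}

\begin{proposition}\label{prop:spec}
For every sufficiently small $\eps$ there is $\theta^*\in(\frac12,1)$ with the following properties. At $\theta=\theta^*$, the only eigenvalues of $\cA$ on $\HH$ with nonnegative real part are a simple pair $\gamma=i\omega$ and $\bar\gamma$, where $\omega>0$, and $\re b>0$. Moreover $\re\gamma>0$ for some $\theta$ arbitrarily close to $\theta^*$.
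\end{proposition}
\begin{proof}
Under $\cR$, a level-$3$ server runs three independent renewal processes at speed $1/3$. Let $R_0\sim G$ and $R_1,R_2,R_3\sim G_e$ be independent, with minimum $\sigma$. These are the remaining sizes under $\pi_3\cU$. The smallest job leaves at time $4\sigma$, and any other job $i$ leaves at time $\sigma+3R_i$. Hence
\begin{equation}\label{eq:T}
T_-(s)=\frac s{1-\tilde G(3s)}-\frac\eps3,\qquad T_+(s)=1-\frac\eps s+\frac{\Psi(s)}{1-\tilde G(3s)},
\end{equation}
where
\[
\Psi(s)=\E\Big[e^{-s\sigma}\sum_{i:R_i>\sigma}e^{-3sR_i}\Big].
\]
We must find the zeros of $T_+$ in $\re s\ge0$. Fix a small absolute constant $s_0$. All estimates below are uniform in $\theta$. Put $\ell=\mu/(\mu+3s)$.

\emph{Low frequencies.} Let $|s|\le s_0$ and $\re s\ge-\mu/4$. Then $T_+-1=\E X/(1-\tilde G(3s))$, where
\[
X=(e^{-s\sigma}-1)\sum_{i:R_i>\sigma}e^{-3sR_i}+e^{-3sR_0}-e^{-3s\sigma}.
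\]
Condition on which jobs are large, and use their lack of memory. The conditional means are as follows.
\begin{center}
\begin{tabular}{llll}
job $0$ & jobs $1,2,3$ & probability & conditional mean of $X$\\ \hline
large & all large & $\beta(1+O(\eps))$ & $-3\ell s/(\mu+s)$\\
large & some small & $O(\beta\eps)$ & $O(|s|/|\mu+3s|)$\\
small & all large & at most $1$ & $O(|s\ell|)$\\
small & some small & $O(\eps)$ & $O(|s|)$
\end{tabular}
\end{center}
The third line uses that a large job finishes first with probability $O(\mu)$, and that $\mu\le C|\ell|$. The denominator is
\[
1-\tilde G(3s)=3s\Big[\frac\beta{\mu+3s}+(1-\beta)(1+O(|s|))\Big].
\]
Since $\re(\mu+3s)>0$, its modulus is at least $c|s|(1+\beta/|\mu+3s|)$. As $\mu/\beta=O(\eps)$, dividing gives $T_+(s)=s/(\mu+s)+O(\eps)$. By Rouch\'e's theorem, $T_+$ has exactly one zero in this region. It is $s=0$, with eigenvector $\pi_4-\pi_3\notin\HH$.

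\emph{High frequencies.} Let $|s|\ge s_0$ and $\re s\ge0$. The zeros of $T_+$ are those of
\[
\Delta(s)=(1-\eps/s)(1-\tilde G(3s))+\Psi(s).
\]
The variables $R_1,R_2,R_3$ have nonincreasing densities bounded by $\eps$. Their minimum has a nonincreasing density bounded by $3\eps$. Integrating by parts in one of these variables in each term gives $|\Psi(s)|\le8\eps/|s|$. Also $|1-\tilde G(3s)|\ge\beta(1-|\ell|)\ge\eps/4$. So every zero has $|s|\le64$.

\emph{Resonances.} Put $\chi(s)=(1-e^{-s})/s$. In $\Psi$, the terms in which a large job outlasts the first departure carry a factor $\ell=O(\eps^2)$. Up to probability $O(\eps^2)$, the only other term has job $0$ and exactly one other job small. In that case $R_0$ is close to $1$ and $\sigma$ is nearly uniform on $[0,1]$. So, locally uniformly on $\mathbb C\setminus\{0\}$, these rational functions satisfy
\[
\Psi(s)=3\eps e^{-3s}\chi(s)+o(\eps),\qquad \tilde G(3s)=(1-\theta\eps)e^{-3s}+o(\eps).
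\]
Therefore
\[
e^{3s}\Delta(s)=(e^{3s}-1)(1-\eps/s)+\eps(\theta+3\chi(s))+o(\eps),
\]
and by Cauchy's estimates the expansion may be differentiated. By Hurwitz's theorem, the remaining zeros are simple, with one near each $i\omega_j=2\pi ij/3$, $j\ne0$. That zero has real part
\[
-\eps\Big(\frac\theta3+\frac{\sin\omega_j}{\omega_j}\Big)+o(\eps).
\]
For $|j|\ne2$ we have $\sin\omega_j/\omega_j\ge-3\sqrt3/(20\pi)>-\frac16$, so the real part is negative. For $j=2$ the ratio is $-3\sqrt3/(8\pi)\in(-\frac13,-\frac16)$. So the zero $\gamma$ near $4\pi i/3$ has positive real part at $\theta=\frac12$ and negative real part at $\theta=1$. Let $\theta^*=\sup\{\theta:\re\gamma>0\}$.

Finally, $\Delta'(\gamma)=3[1-\eps/\gamma+\eps\chi'(\gamma)]+o(\eps)$, and \eqref{eq:T} gives $b=(\gamma+O(\eps^2))/\Delta'(\gamma)$. At $\theta^*$ we have $\re\gamma=0$. Since $s\chi'(s)=e^{-s}-\chi(s)$,
\[
\re b=\frac\eps3\Big(1-\cos\omega_2+\frac{\sin\omega_2}{\omega_2}\Big)+o(\eps)=\frac\eps3\Big(\frac32-\frac{3\sqrt3}{8\pi}\Big)+o(\eps)>0 .\qedhere
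\]
\end{proof}

We now fix $\eps$ so that Propositions~\ref{prop:glob} and~\ref{prop:spec} hold.

\subsection{A Trapping Region}
Instability alone is not enough. Paths leaving the equilibrium might return to it and spend most of their time there. The sign of $\re b$ prevents this. For $p>0$ and $\theta$ near $\theta^*$, let
\[
\cN=\{|u|\le(1+\eta)p,\ |v|\le\eta p,\ \nu\le\eta p\}.
\]
Its boundary is the set where one of the three inequalities is an equality.

\begin{lemma}\label{lem:trap}
For every sufficiently small $\eta$ there is $\delta_0>0$ such that the following holds when $|\theta-\theta^*|\le\delta_0$ and $0<p\le\delta_0$. Consider a fluid solution on levels at most $4$. Suppose that it lies in $\cN$ on $(-\infty,0]$, or that it lies in $\cN$ on $[t_0,0]$ and starts with $\nu=0$ and $|\zeta|\le\delta_0p$. Then it is not on the boundary of $\cN$ at time $0$.
\end{lemma}
\begin{proof}
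If not, let $\delta_0\to0$ and rescale by $p$. Lemma~\ref{lem:lin} gives a solution of \eqref{eq:uv} with $\theta=\theta^*$ and $p=1$, which lies in $\cN$ and ends on its boundary. If it starts at a finite time, it starts from $u=v=\nu=0$, and we extend it backwards as a constant. So it is defined on $(-\infty,0]$.

Put $\kappa=\sup(|u|-1)_++\sup\nu\le2\eta$. The $v$-equation is stable, so $|v|\le C\kappa$. While $\nu>0$,
\[
\dot\nu\le C\kappa-\tfrac\eps2|u+1|^2,\qquad \dot u=i\omega u+O(\kappa).
\]
Integrating over one rotation shows that $\nu$ cannot stay positive for that long. An interval on which $\nu>0$ must begin with $|u+1|\le C\sqrt\kappa$. Near $-1$, the point $u$ moves at speed about $\omega$. So the interval has length at most $C\sqrt\kappa$, and throughout it
\[
|u+1|\le C\sqrt\kappa,\qquad \nu\le C\kappa^{3/2}.
\]
For small $\eta$ it follows that
\[
\frac d{dt}|u|^2=\frac{4\nu}\eps\re(b\bar u)\le-\frac{2\re b}\eps\,\nu .
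\]
Thus $|u|$ is nonincreasing and $\int\nu<\infty$. Hence $\nu$ and $v$ tend to zero as $t\to-\infty$.

Suppose that $|u|$ had a limit greater than $1$ as $t\to-\infty$. Then, by \eqref{eq:uv}, $\nu$ would rise by a fixed amount in each sufficiently early rotation, which is impossible. So $|u|\le1$, and $\kappa=\sup\nu\le C\kappa^{3/2}$. This forces $\kappa=0$. The solution therefore never reaches the boundary.
\end{proof}

We fix a small $\eta$, and then fix $\theta$ so close to $\theta^*$ that Lemma~\ref{lem:trap} applies, with $\re\gamma>0$ and the other eigenvalues on $\HH$, apart from $\bar\gamma$, still stable. \emph{This defines $G$.} We then reduce $\delta_0$ so that $|\zeta|\le\delta_0p$ implies $|u|\le p/16$.

\subsection{Escape from the Equilibrium}

\begin{proposition}\label{prop:esc}
There is $p_1>0$ such that, in any stationary limit from Proposition~\ref{prop:stat},
\[
\Pp\big(0<p<p_1,\ \nu(0)=0,\ |\zeta(0)|<\delta_0p\big)=0 .
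\]
\end{proposition}
\begin{proof}
Suppose not. By Proposition~\ref{prop:glob}, there are $p_0\le p_1$, $K$, $q>0$ and $\eps_k\to0$ such that the following set $\mathcal I_k$ has stationary probability at least $q$ for large $k$. It consists of the states with all queues at most $K$ and
\[
\tfrac54p_0\le p\le\tfrac74p_0,\qquad |\zeta|\le\delta_0p,\qquad \nu+\sum_{j\ge5}|x_j|\le\eps_k .
\]
By \eqref{eq:slow}, choose $\delta\le1$ so that $p$ moves by more than $p_0/4$ within time $\delta k$ with probability at most $q/4$. Start in $\mathcal I_k$. Let $\sigma$ be the first time that $p$ leaves $[p_0,2p_0]$, or $\delta k$ if that is earlier.

\emph{Step 1: the process stays in $\cN$.} While it is in $\cN$ we have $n<4$, so no job joins a queue of length four or more. If regular paths left $\cN$ before $\sigma$ for infinitely many $k$, shifting the exit time to the origin would give a fluid solution contradicting Lemma~\ref{lem:trap}. So with probability tending to one, the process stays in $\cN$ until $\sigma$. With probability tending to one, the levels above $4$ are also empty from time $\sqrt k$ until $\sigma$.

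\emph{Step 2: noise moves it outwards.} Let $\cL$ be the generator, and $a_k=(\lambda/k)\one\{\nu=0\}$. On levels at most $4$,
\[
\cL w=w\cR+a_kg(w)+O(\nu),\qquad \cL\nu=a_k+wd+O(\nu+1/k).
\]
The terms in $a_k$ cancel in $z=w-\nu g(w)$, so $\cL z=F(z)+O(\nu+1/k)$. By \eqref{eq:F}, in $\cN$,
\[
\cL\zeta=\zeta\cA+O(p|\zeta|+\nu+1/k).
\]

The coordinate $u$ has quadratic variation rate at least $c/k$. To see this, note that $Pd$ is a right eigenvector of $\cA$ with eigenvalue $\gamma$. If it vanished on level $3$, then $\gamma$ would be an eigenvalue of $\cS$ on level $4$, which is impossible as $\re\gamma>0$. So $\cA Pd\ne0$ in some level-$3$ state. Up to a constant factor and an error $O(p)$, this entry is the sum of the rates of the service transitions from that state, weighted by $k$ times the jump of $u$. Hence one of them moves $u$ by at least $c/k$. It occurs at rate at least $ck$, because $\pi_3$ charges every level-$3$ state.

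Let $Q$ be a positive definite quadratic form whose derivative along $\dot v=v\cA$ is at most $-c|v|^2$. Scale it so that $Q(v)\le|v|^2$, and so that its second-order contribution to the generator is less than half that of $|u|^2$. Put $V=|u|^2-Q(v)$. For small $p_1$,
\begin{equation}\label{eq:LV}
\cL V\ge c(|\zeta|^2+1/k)-C\nu^2\quad\text{in }\cN .
\end{equation}
In $\cN$, the bound $V\le p_0^2/16$ implies $|u|\le p/3$. Since $\eta$ is small,
\begin{equation}\label{eq:drain}
\cL\nu\le-\eps p/4\quad\text{in }\cN\text{ when }\nu>0\text{ and }|u|\le p/2 .
\end{equation}
So when $V\le p_0^2/16$ we have $\cL\nu^3\le-c\nu^2+Ck^{-2}$, with constants depending on $p_0$. For a suitable $C_1$, the function $\Xi=V-C_1\nu^3$ then satisfies $\cL\Xi\ge c(|\zeta|^2+\nu^2+1/k)$.

The jumps of $\Xi$ are $O((|\zeta|+\nu+1/k)/k)$, and $|\Xi|\le C(|\zeta|^2+\nu^2)$. For fixed $h>0$ and large $k$, Taylor's formula therefore gives
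\[
\cL\arctan(\Xi/h)\ge\frac{c\,h}{h^2+\Xi^2}\Big(|\Xi|+\frac1k\Big)\ge\frac c{2hk},
\]
with $c$ independent of $h$. Let $\tau$ be the first time after $\sqrt k$ at which $V\ge p_0^2/16$. By Dynkin's formula, the expected time from $\sqrt k$ until $\tau$, $\sigma$ or an exit from $\cN$ is at most $Chk$. Since $h$ is arbitrary, $(\tau\wedge\sigma)/k\to0$ in probability.

\emph{Step 3: it does not return.} Suppose that, for infinitely many $k$, a regular path in $\cN$ falls to $V\le p_0^2/32$ between $\tau$ and $\sigma$. Shift the first such time to the origin. We obtain a fluid solution in $\cN$ with $V(0)=p_0^2/32$ and $V\ge V(0)$ just before time $0$.

By \eqref{eq:uv} and Lemma~\ref{lem:lin}, $\frac d{dt}|u|\ge-C\eta p$. So $|u|\le p/2$ during the last unit of time. As in \eqref{eq:drain}, $\nu$ then falls at rate at least $\eps p/4$ while it is positive. Since $\nu\le\eta p$, it vanishes just before time $0$. (If the solution is shorter than one time unit, it starts with $\nu=0$.) There $\dot w=F(w)$, and \eqref{eq:F} gives $\dot V\ge c|\zeta|^2>0$. This is a contradiction.

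\emph{Step 4: stationarity.} On $\mathcal I_k$ we have $V\le p_0^2/64$. Fix an integer $M$. By Steps 1--3, for large $k$ the following has stationary probability at least $q/2$: the process is in $\mathcal I_k$ at time $0$, and outside it throughout $[\delta k/M,\delta k]$. The shifts of this event by $j\delta k/M$, for $0\le j<M$, are disjoint. So $Mq/2\le1$ for every $M$, which is absurd.
\end{proof}

\subsection{Proof of the Theorem}
Suppose that a subsequence of $N^{(k)}/k$ converges to a law with a density $\pi$ that is continuous and positive at $3$. Take the stationary limit from Proposition~\ref{prop:stat}, in which $n(0)$ has density $\pi$. The one-sided limits of $f$ exist and satisfy $f(3-)\le f(3+)$. Put $X=(n(0)-3)/p$. By Proposition~\ref{prop:glob}, $X\ge\frac12$, and $X$ is bounded when $p$ is small. We show that $\pi(3)=f(3-)$ and that $\pi(3)>f(3+)$.

\emph{The left of $3$.} Let $p\uparrow0$ and rescale by $|p|$. By Proposition~\ref{prop:glob} and Lemma~\ref{lem:lin}, every limit is a bounded solution of \eqref{eq:lin} on $\R$ with $a=0$. This is a linear differential equation with characteristic polynomial $\det(s-\cR)\,T_-(s)$. By \eqref{eq:T}, $T_-(s)=\frac\eps3(1/\tilde G_e(3s)-1)$, which has no nonzero imaginary root. So the solution is constant, and \eqref{eq:const} shows that $X\to1$ uniformly. Hence $\Pp(3-h<n<3)\sim f(3-)h$ as $h\downarrow0$, and $\pi(3)=f(3-)$. In particular $f(3+)>0$.

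\emph{The right of $3$.} Let $\E_p$ denote expectation conditional on $p$. Since $p$ is constant in time, the conditional law is stationary for almost every $p$. We only use values of $p$ for which this and the conclusion of Proposition~\ref{prop:esc} hold. As $p\downarrow0$, the rescaled laws are tight. Their limits are stationary bounded solutions of the linear model with $p=1$. The mean of such a solution is a constant solution of \eqref{eq:lin}. So \eqref{eq:const} gives $\E_pX\to1$.

We claim that $\liminf_{p\downarrow0}\E_p|X-1|>0$. Otherwise some limit has $w_4\one-\nu=1$ at all times. While $\nu>0$ we have $a=0$, so $w_4\one$ does not increase, and neither does $\nu$. By stationarity $\nu$ is constant. If it were positive, then $a=0$ and $w_4=0$, which is impossible. So $\nu=0$, and $\zeta$ is a bounded solution of $\dot\zeta=\zeta\cA$ on $\R$. There are no imaginary eigenvalues on $\HH$, so $\zeta=0$.

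Thus, for some arbitrarily small $p$, with conditional probability close to one, $(|\zeta|+\nu)/p$ is as small as we like on $[-1,0]$. There $\nu$ falls at rate at least $\eps p/4$ while it is positive, so $\nu(0)=0$. This contradicts Proposition~\ref{prop:esc} and proves the claim.

By Jensen's inequality, $\E_p(h-pX)_+\ge(h-p)_+-o(p)$. By the claim, there is $c>0$ such that $\E_p(h-pX)_+\ge(h-p)_++ch$ when $|p-h|\le ch$ and $h$ is small. Therefore, as $h\downarrow0$,
\[
\E\big[(3+h-n)_+;\,n>3\big]=\int_0^{2h}f(3+p)\,\E_p(h-pX)_+\,dp\ge\big(\tfrac12+2c^2-o(1)\big)f(3+)\,h^2 .
\]
The left side is asymptotic to $\pi(3)h^2/2$. So $\pi(3)>f(3+)\ge f(3-)=\pi(3)$, a contradiction.

Rescaling $G$ to have mean one completes the proof. \qed

\end{document}
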